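\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{defn}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}

\title{Monotone Linear Hypergraphs and a Problem of Szab\'o and Tardos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove a power-saving Tur\'an-type bound for linear hypergraphs whose edges carry several linear orders that agree, up to prescribed signs, at every vertex. The exponent is controlled by the spectral norm of the sign matrix, and no regularity lemma is used. As the main application, we show that the Szab\'o--Tardos function in the $d$-dimensional Erd\H os--Szekeres problem satisfies $m(n,d)\geq n^{1-1/\sqrt{d+1}}$. Its exponent therefore tends to $1$ with the dimension. To our knowledge, no exponent above $1/2$ was known in any dimension. We obtain one for every $d\geq 3$.
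\end{abstract}

\maketitle

\section{Introduction}

This note is about replacing $o(n^2)$ by $n^{2-c}$ in a Tur\'an-type problem for linear hypergraphs. We start with the background and then state the problem.

\begin{defn}
A hypergraph $H$ is linear if no two of its edges have two common vertices. We write $e(H)$ for the number of its edges.
\end{defn}

The {\em wicket} is the linear triple system consisting of the three rows and two of the columns of a $3\times 3$ array. Answering a question of Gy\'arf\'as and S\'ark\"ozy \cite{GyS}, Solymosi \cite{So} showed by the regularity method that a wicket-free linear triple system on $n$ vertices has $o(n^2)$ edges. For lower bounds see F\"uhrer and Solymosi \cite{FS}. A bound obtained this way need not come with a power saving, as the $(6,3)$-problem of Ruzsa and Szemer\'edi \cite{RSz} shows. For five edges, however, a power saving is predicted.

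\begin{conj}[Gowers and Long \cite{GL}]\label{GLconj}
For some $c>0$, every linear triple system on $n$ vertices in which no five edges lie on nine vertices has $O(n^{2-c})$ edges.
\end{conj}

The conjecture comes from a paper on an {\em ordered} problem, Loh's question on $2$-increasing sequences of triples \cite{Loh}. There the triangle removal lemma gives $o(n^2)$, and Gowers and Long improved this to $n^{2-c}$. Tidor, Wang and Yang \cite{TWY} connected Loh's question to an older problem of Szab\'o and Tardos \cite{SzT}, which is our subject.

\begin{defn}
Let $v_1,\ldots,v_n\in\R^d$ and $c\in\{0,1\}^d$. A pair $a<b$ of indices has type $c$ if, for every $k$, we have $v_{ak}<v_{bk}$ exactly when $c_k=0$. A set of indices is $c$-free if it contains no pair of type $c$. Let $m(n,d)$ be the largest $m$ such that every sequence of $n$ vectors in $\R^d$ has, for some $c$, a $c$-free set of size $m$.
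\end{defn}

For $d=1$, this is the monotone subsequence problem of Erd\H os and Szekeres \cite{ESz}. The function $m(n,d)$ is nondecreasing in $d$, so $m(n,d)\geq\sqrt n$. Szab\'o and Tardos gave constructions in every dimension, including $m(n,2)=O(n^{5/8})$. In the other direction, a recent preprint \cite{Rec} proves $m(n,2)=\Omega(\sqrt n\exp(c\log^* n))$ and asks for a polynomial improvement. We know of no better lower bound for any fixed $d$.

The bound $\sqrt n$ is the trivial bound for linear hypergraphs in disguise. Each of the $2^d$ types defines a partial order, which can be split into few chains. Take the chains as vertices, and for each index take the $2^d$ chains containing it as an edge. This hypergraph is linear, so it has at most quadratically many edges. Beating $\sqrt n$ by a power of $n$ means proving a power saving for it. We show that in high dimension its number of edges is close to linear.

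\begin{thm}\label{ST}
For all $n,d\geq1$,
\[
m(n,d)\geq n^{1-1/\sqrt{d+1}}.
\]
Moreover, $m(n,3)\geq (n/10)^{1/2+10^{-6}}$. In particular, for every $d\geq3$ there is an $\varepsilon>0$ with $m(n,d)=\Omega(n^{1/2+\varepsilon})$.
\end{thm}

A grid shows that $m(n,d)=O_d(n^{1-1/(d+1)})$, so the deficit in the exponent is polynomially small in $d$ and no smaller. We do not settle Conjecture \ref{GLconj} or the Tur\'an number of the wicket, and we obtain no improvement for $d=2$.

\section{The Main Result}

Theorem \ref{ST} follows from a general bound for hypergraphs with ordered edges. Let $H$ be an $r$-partite $r$-uniform hypergraph with classes $V_1,\ldots,V_r$, and let $<_1,\ldots,<_D$ be linear orders on its edges. For edges $x,y$, let $s_j(x,y)$ be $1$, $0$ or $-1$ according as $x>_jy$, $x=y$ or $x<_jy$. Put $s(x,y)=(s_1(x,y),\ldots,s_D(x,y))$.

\begin{defn}
Let $M$ be an $r\times D$ matrix with entries $\pm1$ and rows $M_1,\ldots,M_r$. We call $H$ $M$-monotone if $s(x,y)=\pm M_i$ whenever the distinct edges $x,y$ share a vertex in $V_i$.
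\end{defn}

If no two rows of $M$ are equal or opposite, then an $M$-monotone hypergraph is linear. We write $\|M\|$ for the largest singular value of $M$.

\begin{thm}\label{Main}
If $H$ is a nonempty $M$-monotone hypergraph and $\varphi=\|M\|/\sqrt{rD}$, then
\[
e(H)^{1-\varphi}\leq\bigl(|V_1|\cdots|V_r|\bigr)^{1/r}.
\]
\end{thm}

For example, if $M$ is a Hadamard matrix of order $r>1$ and each class has $n$ vertices, then $e(H)\leq n^{1+1/(\sqrt r-1)}$. Without the orders, a transversal design has $n^2$ edges however large $r$ is.

The proof uses two lemmas. The first replaces $H$ by an extremal weighting of its edges. Deriving a variance inequality from an entropy inequality by a small perturbation is a standard device, going back at least to Ahlswede and G\'acs \cite{AG}. See \cite{CC} for the entropy inequalities of the kind we use.

For an edge $x$, let $w_i(x)$ be its vertex in $V_i$. For a probability distribution $\mu$ on the edges, let $\mu_i$ be the distribution of $w_i(x)$. With $h$ denoting entropy in natural logarithms, and for $0<\gamma<1$, put
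\[
F_\gamma(\mu)=\gamma h(\mu)-\frac1r\sum_{i=1}^r h(\mu_i).
\]
This is a continuous function on a simplex, so it has a maximum. Given $\mu$, let $x$ and $y$ be independent edges with distribution $\mu$. Given $x$, let $y_i$ be drawn from $\mu$ conditioned on containing $w_i(x)$. Thus $x$ and $y_i$ are independent and identically distributed given their common vertex in $V_i$.

\begin{lem}\label{extremal}
Suppose that $\mu$ maximizes $F_\gamma$. Then every edge has probability at most $\exp(-F_\gamma(\mu)/\gamma)$, and every real function $f$ on the edges satisfies
\begin{equation}\label{L1}
\frac1r\sum_{i=1}^r\E|f(x)-f(y_i)|\geq(1-\gamma)\,\E|f(x)-f(y)|.
\end{equation}
\end{lem}

\begin{proof}
We work on the support of $\mu$. Let $g$ be a function with $\E g(x)=0$, and let $g_i(w)=\E[g(x)\mid w_i(x)=w]$. For small $|\lambda|$, the weights $(1+\lambda g)\mu$ form a probability distribution with marginals $(1+\lambda g_i)\mu_i$. The first derivative of $F_\gamma((1+\lambda g)\mu)$ at $\lambda=0$ is $\E[g(x)L(x)]$, where
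\[
L(x)=-\gamma\log\mu(x)+\frac1r\sum_i\log\mu_i(w_i(x)).
\]
It vanishes for every such $g$, so $L$ is constant, equal to its mean $F_\gamma(\mu)$. Since $L(x)\leq-\gamma\log\mu(x)$, the first assertion follows.

The second derivative at $\lambda=0$ is at most zero, that is,
\[
-\gamma\,\E g(x)^2+\frac1r\sum_i\E g_i(w_i(x))^2\leq0.
\]
We have $\E(g(x)-g(y_i))^2=2\E g(x)^2-2\E g_i(w_i(x))^2$ and $\E(g(x)-g(y))^2=2\E g(x)^2$. Hence
\[
\frac1r\sum_i\E(g(x)-g(y_i))^2\geq(1-\gamma)\,\E(g(x)-g(y))^2.
\]
This inequality is unchanged when a constant is added to $g$, so it holds for every $g$. Apply it to the indicator function of $\{f>z\}$ and integrate over $z\in\R$ to get \eqref{L1}.
\end{proof}

The second lemma collects classical facts about ranks. Let $\nu$ be a probability distribution on a finite linearly ordered set. The {\em centred rank} of an element $a$ is
\[
u(a)=\nu\{b:b<a\}-\nu\{b:b>a\}.
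\]

\begin{lem}\label{rank}
Let $a,b$ be independent with distribution $\nu$. The function $u$ is nondecreasing, $|u|\leq1$, and
\[
\E u(a)^2=\frac13\Bigl(1-\sum_{p}\nu(p)^3\Bigr),\qquad \E u(a)^4\leq\frac15.
\]
Let $\tau(a,b)$ be $1$, $0$ or $-1$ according as $a>b$, $a=b$ or $a<b$. Then every function $f$ satisfies
\begin{equation}\label{pairing}
\E\bigl[\tau(a,b)(f(a)-f(b))\bigr]=2\,\E[u(a)f(a)].
\end{equation}
\end{lem}

\begin{proof}
Cut $[-1,1]$ into consecutive intervals of lengths $2\nu(p)$, following the given order. Then $u(p)$ is the midpoint of the interval of $p$. So $u(a)$ is distributed as the conditional expectation of a uniform point $U\in[-1,1]$ given its interval. Now $\E U^2=1/3$, and the conditional variance on the interval of $p$ is $\nu(p)^2/3$. This gives the second moment. Jensen's inequality and $\E U^4=1/5$ give the fourth. Finally, $\tau$ is antisymmetric and $u(a)=\E[\tau(a,b)\mid a]$, which proves \eqref{pairing}.
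\end{proof}

\subsection{Proof of Theorem \ref{Main}}

\begin{proof}
We may assume that $\varphi<1$. Fix $0<\gamma<1$, and let $\mu$ maximize $F_\gamma$. The argument has four steps. The first three apply to every $\gamma$ and will be used again in the next subsection.

\begin{enumerate}
\item {\em Global ranks.} Let $u_j$ be the centred rank for the distribution $\mu$ and the order $<_j$. By Lemma \ref{rank}, its second moment does not depend on $j$:
\[
\E u_j(x)^2=\sigma^2,\qquad\text{where}\quad \sigma^2=\frac13\Bigl(1-\sum_p\mu(p)^3\Bigr).
\]
Since $u_j$ is nondecreasing in $<_j$, identity \eqref{pairing} gives
\begin{equation}\label{global}
\E|u_j(x)-u_j(y)|=\E\bigl[s_j(x,y)(u_j(x)-u_j(y))\bigr]=2\sigma^2.
\end{equation}

\item {\em Local ranks.} Put $\tau_i=M_{i1}s_1$. This is the sign function of a linear order, namely $<_1$ or its reverse. By monotonicity,
\[
s_j(x,y_i)=M_{ij}\,\tau_i(x,y_i)\qquad\text{for all }j,
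\]
and this also holds when $x=y_i$. Let $t_i(x)$ be the centred rank of $x$ in this order, for the distribution $\mu$ conditioned on containing $w_i(x)$. Applying Lemma \ref{rank} at each vertex of $V_i$, we get
\begin{equation}\label{tnorm}
\E t_i(x)^2=\frac13\Bigl(1-\sum_{p:\,\mu(p)>0}\frac{\mu(p)^3}{\mu_i(w_i(p))^2}\Bigr)\leq\sigma^2.
\end{equation}
In the same way, \eqref{pairing} gives
\begin{equation}\label{local}
\begin{split}
\E|u_j(x)-u_j(y_i)|&=M_{ij}\,\E\bigl[\tau_i(x,y_i)(u_j(x)-u_j(y_i))\bigr]\\
&=2M_{ij}\,\E[t_i(x)u_j(x)].
\end{split}
\end{equation}
The point is that a single function $t_i$ serves all $D$ orders.

\item {\em Extremality.} Apply \eqref{L1} to $f=u_j$, substitute \eqref{global} and \eqref{local}, and sum over $j$. The result is
\begin{equation}\label{key}
(1-\gamma)\,rD\,\sigma^2\leq\E\sum_{i,j}M_{ij}\,t_i(x)u_j(x).
\end{equation}

\item {\em The spectral bound.} By the definition of $\|M\|$, the Cauchy--Schwarz inequality and \eqref{tnorm}, the right side of \eqref{key} is at most
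\[
\|M\|\Bigl(\sum_i\E t_i(x)^2\Bigr)^{1/2}\Bigl(\sum_j\E u_j(x)^2\Bigr)^{1/2}\leq\|M\|\sqrt{rD}\,\sigma^2.
\]
Therefore $(1-\gamma)\sigma^2\leq\varphi\sigma^2$.
\end{enumerate}

\medskip
\noindent
Now suppose that $\gamma<1-\varphi$. Then $\sigma=0$, so $\mu$ is concentrated on one edge and the maximum of $F_\gamma$ is zero. Evaluating $F_\gamma$ at the uniform distribution, and using $h(\mu_i)\leq\log|V_i|$, we obtain
\[
\gamma\log e(H)\leq\frac1r\sum_i\log|V_i|.
\]
Letting $\gamma$ tend to $1-\varphi$ completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{ST}}

We use Dilworth's theorem \cite{Di}: a finite partially ordered set whose largest antichain has size $m$ can be partitioned into $m$ chains.

\begin{proof}
Let $v_1,\ldots,v_n\in\R^d$. We define $D=d+1$ linear orders on the indices. The first is the usual order. For $1\leq k\leq d$, put $a<_{k+1}b$ if $v_{ak}<v_{bk}$, or if $v_{ak}=v_{bk}$ and $a>b$. A pair $a<b$ then has type $c$ exactly when
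\[
s(b,a)=\bigl(1,(-1)^{c_1},\ldots,(-1)^{c_d}\bigr).
\]
Let $M$ be the matrix whose $r=2^d$ rows are these sign vectors. Its columns are orthogonal, so $\|M\|=\sqrt r$ and $\varphi=1/\sqrt{d+1}$.

For each row $M_i$, the relation $s(b,a)=M_i$ is a strict partial order. Its antichains are the $c$-free sets for the corresponding $c$. Let $V_i$ be the set of chains in a minimum chain partition, so that $|V_i|$ is the size of the largest $c$-free set. We regard the classes $V_i$ as disjoint. To each index assign the edge formed by the $r$ chains containing it. Two indices are comparable in only one of the partial orders, so different indices give different edges. The resulting hypergraph $H$ has $n$ edges and is $M$-monotone. By Theorem \ref{Main},
\begin{equation}\label{geomean}
\max_i|V_i|\geq\bigl(|V_1|\cdots|V_r|\bigr)^{1/r}\geq n^{1-1/\sqrt{d+1}},
\end{equation}
which is the first assertion.

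For $d=3$ this exponent is exactly $1/2$, and we show that the last step of the previous proof cannot be tight. Here $r=8$ and $D=4$. Put $\gamma=1/2+10^{-6}$, and let $\mu$ maximize $F_\gamma$. It is enough to prove that $F_\gamma(\mu)<\gamma\log10$, because the uniform distribution then gives $\max_i|V_i|\geq(n/10)^\gamma$.

Suppose instead that $F_\gamma(\mu)\geq\gamma\log 10$. By Lemma \ref{extremal}, every edge has probability at most $1/10$. Hence $0.33\leq\sigma^2\leq1/3$. Choose $I\in\{1,\ldots,8\}$ uniformly and independently of $x$, and put
\[
S=\frac12\sum_{j=1}^4M_{Ij}u_j(x),\qquad T=t_I(x).
\]
Up to an overall sign, $M_I$ is a uniformly random sign vector. Therefore $\E S^2=\sigma^2$, and Lemma \ref{rank} and Jensen's inequality give
\[
\E S^4=\frac1{16}\,\E\Bigl[3\Bigl(\sum_ju_j(x)^2\Bigr)^2-2\sum_ju_j(x)^4\Bigr]\geq3\sigma^4-\frac1{10}\geq0.2267.
\]
Also $\E T^2\leq\sigma^2$ and $\E T^4\leq1/5$. Inequality \eqref{key} reads $\E[ST]\geq2(1-\gamma)\sigma^2$, so
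\[
\E(S-T)^2\leq(4\gamma-2)\sigma^2\leq\frac43\cdot10^{-6}.
\]
Since $|S|\leq2$ and $|T|\leq1$, we have $|S^4-T^4|\leq15|S-T|$. It follows that
\[
0.0267\leq\E S^4-\E T^4\leq15\sqrt{4/3}\cdot10^{-3}<0.018,
\]
a contradiction.
\end{proof}

\section{Further Remarks}

Inequality \eqref{geomean} bounds a geometric mean, and each $|V_i|$ is at most $n$. So for at least half of the $2^d$ types $c$ there is a $c$-free set of size at least $n^{1-2/\sqrt{d+1}}$.

Lattices give lower bounds for the Tur\'an problem of Theorem \ref{Main}. Suppose that $M$ has sign-rank $k$ and no two rows are equal or opposite. Write $M_{ij}=\operatorname{sgn}\langle a_i,b_j\rangle$ with $a_i,b_j\in\mathbb{Z}^k$. Take the points of $\{1,\ldots,N\}^k$ as edges, and the lines parallel to $a_i$ that meet this grid as the class $V_i$. Let $<_j$ be the order by $\langle\cdot,b_j\rangle$, with ties broken arbitrarily. This hypergraph is $M$-monotone, with $N^k$ edges and $O_M(N^{k-1})$ vertices. Theorem \ref{Main} therefore implies
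\[
k\geq\frac{\sqrt{rD}}{\|M\|},
\]
which is Forster's theorem on sign-rank \cite{Fo}. Our theorem can be read as an extension of it from parallel lines to arbitrary monotone curves. The extremal distribution plays the role of Forster's isotropic position, and step (4) is the same spectral estimate as in his proof.

For the matrix in Theorem \ref{ST} we can take $k=d+1$, with the rows of $M$ as the $a_i$ and the standard basis as the $b_j$. This gives the grid bound $m(n,d)=O_d(n^{1-1/(d+1)})$ mentioned in the introduction. We do not know whether the true deficit in the exponent is closer to $1/d$ or to $1/\sqrt d$.

The case $d=2$ remains open, and it resembles the wicket problem. The rows are
\[
M_1=(+,+,+),\quad M_2=(+,-,-),\quad M_3=(+,-,+),\quad M_4=(+,+,-),
\]
and monotonicity forbids a small configuration. There are no four distinct edges $o,p,q,q'$ such that $p,q,q'$ share a vertex of $V_2$ and meet $o$ in $V_1,V_3,V_4$, respectively. Indeed, reversing all orders if necessary, we may assume that $s(p,o)=M_1$. Transitivity then forces $s(q,p)=s(q',p)=M_2$, and hence $s(q,o)=M_3$ and $s(q',o)=M_4$. So $q<_2q'$ and $q>_3q'$, contradicting $s(q,q')=\pm M_2$. Here $\varphi=1/\sqrt3$, and Theorem \ref{Main} is too weak. More generally, the lattice construction has quadratically many edges when $M$ has sign-rank two. We ask whether sign-rank at least three always forces $e(H)=O(n^{2-c})$, where $n$ is the number of vertices.

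\end{document}
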